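\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,natbib,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\PC}{\Pi_{\mathcal{C}}}

\begin{document}

\title{Profit Ceilings in Capacity Games:\\ A Short Proof of the Equilibrium Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the capacity game of Anderson, Chen and Shao, in which suppliers quote payment schedules to a buyer who reserves capacity under uncertain demand. Their main theorem states that, if the optimal supply chain profit is submodular, then every bid profile in a certain family is an efficient Nash equilibrium that pays each supplier his marginal contribution. We give a short proof for the whole family. The bids put a ceiling on the profit of every player, and the ceilings add up to the optimal supply chain profit, both with all the suppliers and with any one of them removed. Efficiency, the profit split and the equilibrium property all follow from this. The original assumption of a unique optimal set of suppliers is not needed. We also prove the accompanying submodularity theorem by one explicit exchange of capacity, without discrete convex analysis or duality.
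\end{abstract}

\section{Introduction}

A buyer who must secure capacity before demand is known usually pays twice: once to reserve the capacity, and again for the part of it that she uses. When several suppliers compete by quoting schedules for both payments, it is natural to ask whether the right capacity gets built, and who keeps the profit.

\citet{ACS19} (hereafter, ``ACS'') answer these questions for very general costs. Their main result, Theorem~2 of that paper, assumes that the optimal supply chain profit is a submodular function of the set of available suppliers. Each supplier bids his costs plus a reservation fee equal to his marginal contribution, and he may discount the fee at reservations that the buyer will not make. The theorem says that all such bids form equilibria with an efficient outcome. A second result, their Theorem~3, verifies submodularity for a large class of games.

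The first contribution of this paper is a simpler proof of the main result. ACS prove two lemmas, evaluate the buyer's profit at the optimal policies with and without a given supplier, and then treat deviations by active and inactive suppliers separately. This requires them to know which suppliers each optimal policy uses, and that the discounts vanish there. We need none of this information. We bound the profit of each player, the buyer included, by a constant. A policy whose total profit equals the sum of the bounds must meet every one of them, and a deviating supplier can exceed his own bound only by pushing the buyer below hers. Submodularity is used once, and there is no case distinction.

The second contribution is an elementary proof of the submodularity result, for which ACS draw on three theorems about $M^\natural$-concave functions. We write down the two reservation vectors that the inequality calls for. The whole path from cost functions to equilibrium is thus proved here without using any outside theorem.

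Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:model} sets out the game. The equilibrium theorem is stated in Section~\ref{sec:eq} and applied to function bids in Section~\ref{sec:fb}. Section~\ref{sec:sub} deals with submodularity and Section~\ref{sec:end} concludes. Complete proofs are in the appendix.

\section{Literature review}\label{sec:lit}

The closest work is ACS, which extends the model of capacity blocks in \citet{ACS17}. The game and the substance of both theorems below are theirs. Our numbering of their results and our comparisons with their proofs refer to the 2019 preprint. We have not examined the proofs in the journal version \citep{ACS22}, which also compares these equilibria with other equilibria, a question we do not take up.

Capacity games are related to the menu auctions of \citet{BW86}, who characterize the payoffs of equilibria in truthful schedules. \citet{LL01} and \citet{BV03} study when these payoffs equal marginal contributions, and \citet{AM02} show that submodularity places the Vickrey payoffs in the core. \citet{BNP14} obtain marginal contribution payoffs when sellers of single items post prices to a buyer with a submodular valuation. We borrow a standard idea from this literature, also used by ACS: a deviating bidder gets at most his joint surplus with the buyer, less what she can secure without him. We do not pass through a characterization of equilibria or of the core. Nor do we restrict attention to truthful schedules, since the discounts allowed by ACS make a supplier's margin vary with the whole reservation vector.

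There are three established routes to submodularity of an optimal value. The first is discrete convex analysis \citep{Mur03}, which ACS use and which \citet{CL21} apply to the reservation of capacity blocks. The second passes to a dual problem and takes the meet and join of two price vectors; see \citet[Lemma~15]{CC26} for a recent instance. The third is the theory of substitutes in network flows \citep{GP81,GV85}, which decomposes the difference of two optimal flows into cycles. Our argument is nearest to the third, and takes from it the idea of splitting a difference of optimal solutions into two parts with matching signs. The multiple exchange property of \citet{Mur18} is a discrete relative. What we add is a formula for the split in the laminar case, which makes a decomposition unnecessary. The balancing coordinate in that formula is a familiar device from \citet{Mur03}.

\section{Model setup}\label{sec:model}

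There is one buyer and a set $N=\{1,\ldots,n\}$ of suppliers. For a vector $\bz$ and a set $S$ of indices, we write $z(S)=\sum_{i\in S}z_i$.

The buyer first reserves $\bt\in\mathbf{T}=T_1\times\cdots\times T_n$, where $0\in T_i\subseteq\mathbb{R}_+$. After observing the random demand $D$, she executes $\bs(D)\in X(\bt)\subseteq\mathbf{T}$, where $t_i=0$ forces $s_i(D)=0$. We call $x=(\bt,\bs(\cdot))$ a \emph{policy} and write $I(\bt)=\{i:t_i>0\}$ for the set of suppliers it uses. The buyer's revenue is $V(D,\bs)$.

Supplier $i$ has an execution cost $C_i(\bs)$ and a reservation cost $E_i(\bt)$. Before the buyer moves, he chooses a bid $(P_i,R_i)$ from a set of admissible bids, and he is then paid $P_i(\bs)+R_i(\bt)$. All four functions may depend on the entire vector. The functions $C_i$ and $P_i$ vanish when $s_i=0$, and $E_i$ and $R_i$ vanish when $t_i=0$. Under a bid profile $\mathcal{B}$, the expected profits of the buyer and of supplier $i$ are
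\begin{align*}
\Pi_{\mathcal{B}}(x)&=\mathbb{E}\Big[V(D,\bs(D))-\sum_{i\in N}\big(P_i(\bs(D))+R_i(\bt)\big)\Big],\\
\pi_i(x)&=\mathbb{E}\big[P_i(\bs(D))-C_i(\bs(D))\big]+R_i(\bt)-E_i(\bt).
\end{align*}
The payments cancel in the supply chain profit
\begin{equation}\label{eq:total}
\PC(x)=\Pi_{\mathcal{B}}(x)+\sum_{i\in N}\pi_i(x),
\end{equation}
which is therefore the same for all bids. For $S\subseteq N$, let
\[
w(S)=\max\{\PC(x):I(\bt)\subseteq S\}.
\]
This is $\PC^*(S)$ in the notation of ACS. A maximizer is called \emph{optimal for $S$}, and a policy optimal for $N$ is called \emph{supply chain optimal}.

The buyer responds to the bids by maximizing $\Pi_{\mathcal{B}}$. The bids form a Nash equilibrium if no supplier, anticipating her response, gains by changing his own bid. As in ACS, the maxima in the buyer's problem and in $w(S)$ are taken to be attained. We make no other use of their compactness and semicontinuity conditions.

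\section{Equilibrium behavior}\label{sec:eq}

We keep two of the three assumptions of ACS.

\begin{assumption}[Tie-Breaking]\label{as:tie}
Among the policies that maximize her profit, the buyer picks one that maximizes $\PC$.
\end{assumption}

\begin{assumption}[Submodularity]\label{as:sub}
For all $S\subseteq N$ and distinct $i,j\in S$,
\begin{equation}\label{eq:sub}
w(S)+w(S\setminus\{i,j\})\le w(S\setminus\{i\})+w(S\setminus\{j\}).
\end{equation}
\end{assumption}

In words, the amount that a supplier adds to $w$ does not increase as other suppliers become available. Denote the marginal contribution of supplier $i$, and the profit left after all these contributions are paid, by
\[
m_i=w(N)-w(N\setminus\{i\})\ge0,\qquad u=w(N)-m(N).
\]
A family of \emph{discounts} consists of functions $\Delta_i:\mathbf{T}\to\mathbb{R}_+$, $i\in N$, such that every policy $x$ satisfies
\begin{equation}\label{eq:disc}
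\PC(x)+\sum_{i\in I(\bt)}\Delta_i(\bt)\le w(I(\bt)).
\end{equation}
The zero functions always qualify.

\begin{theorem}[Nash Equilibrium]\label{thm:eq}
Let Assumptions~\ref{as:tie} and~\ref{as:sub} hold. Let $\bar{\mathcal{B}}$ be any profile of admissible bids of the form $(C_i,\bar R_i)$, $i\in N$, where
\[
\bar R_i(\bt)=
\begin{cases}
E_i(\bt)+m_i-\Delta_i(\bt),&\text{if }t_i>0,\\
0,&\text{if }t_i=0,
\end{cases}
\]
for a family of discounts $\{\Delta_i\}$. Then $\bar{\mathcal{B}}$ is a Nash equilibrium. The buyer chooses a supply chain optimal policy, and may choose any such policy. Her profit is $u$, and the profit of supplier $i$ is $m_i$.
\end{theorem}

This contains Theorem~2 of ACS. There, suppliers with $m_i=0$ bid their costs, which is the case $\Delta_i=0$ of the formula above. The other suppliers use nonnegative functions $\Delta_i$ that are \emph{consistent} with the costs. Consistency requires, among other things, that
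\[
\max\Big\{\PC(x)+\sum_{i\in S}\Delta_i(\bt):I(\bt)\subseteq S\Big\}=w(S)
\quad\text{for every }S\subseteq N,
\]
and taking $S=I(\bt)$ gives \eqref{eq:disc}. ACS further assume that all supply chain optimal policies have the same support. We do not, so interchangeable suppliers are allowed.

The proof, in Appendix~\ref{app:eq}, shows that under $\bar{\mathcal{B}}$ the numbers $u,m_1,\ldots,m_n$ are ceilings on the players' profits at \emph{every} policy. The rest comes from two identities that hold by definition:
\begin{equation}\label{eq:sums}
u+m(N)=w(N),\qquad u+m(N\setminus\{i\})=w(N\setminus\{i\}).
\end{equation}

\section{Application to function bids}\label{sec:fb}

In the capacity game with function bids, demand lies in $[0,\bar d]$ and the product sells at a price $\rho\ge0$. We have
\[
\mathbf{T}=[0,\bar d]^n,\qquad X(\bt)=\{\bs:\mathbf{0}\le\bs\le\bt\},\qquad V(D,\bs)=\rho\min\{D,s(N)\}.
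\]
The costs are $C_i(\bs)=\int_0^{s_i}c_i(y)\,dy$ and $E_i(\bt)=\int_0^{t_i}e_i(y)\,dy$, with nonnegative marginal costs $c_i$ and $e_i$. Zero discounts in Theorem~\ref{thm:eq} give Corollary~2 of ACS, again without the assumption on supports.

\begin{corollary}[Lump-Sum Equilibrium]\label{cor:lump}
Under Assumptions~\ref{as:tie} and~\ref{as:sub}, it is an equilibrium for each supplier $i$ to quote his marginal costs together with a fee $m_i$ for any positive reservation. The outcome is supply chain optimal, supplier $i$ earns $m_i$, and the buyer earns $u$.
\end{corollary}

\section{Discussion of submodularity}\label{sec:sub}

We now turn to conditions under which Assumption~\ref{as:sub} holds. A family $\mathcal{L}$ of sets is \emph{laminar} if any two of its members are nested or disjoint. A function on $\mathbf{T}$ is \emph{laminar concave} with respect to such a family of subsets of $N$ if it has the form $\sum_{L\in\mathcal{L}}g_L(t(L))$, with each $g_L$ concave. Write the second-stage profit of the supply chain as
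\[
G(D,\bt)=\max_{\bs\in X(\bt)}\Big\{V(D,\bs)-\sum_{i\in N}C_i(\bs)\Big\}.
\]
The following is Theorem~3 of ACS.

\begin{theorem}[Submodularity]\label{thm:sub}
Let $\mathbf{T}=[0,\bar d]^n$ and $X(\bt)=\{\bs:\mathbf{0}\le\bs\le\bt\}$, and let each $E_i$ be a convex function of $t_i$ alone. Suppose that, with respect to a fixed laminar family $\mathcal{L}$, either every $G(D,\cdot)$ or the expectation $\mathbb{E}[G(D,\cdot)]$ is laminar concave. Then $w$ is submodular. These hypotheses hold in the game with function bids if every $c_i$ is constant and every $e_i$ is non-decreasing.
\end{theorem}

To prove \eqref{eq:sub}, we move capacity from a reservation optimal for $S$ to one optimal for $S\setminus\{i,j\}$. We move all of the capacity of supplier $i$ and none of that of supplier $j$. The next lemma says what to do with the other suppliers.

\begin{lemma}[Exchange]\label{lem:ex}
Let $\mathcal{L}$ be a laminar family on $N$ that contains all singletons. Let $\bz\in\mathbb{R}^n$ have $z_i,z_j\ge0$, where $i\ne j$. Then there is $\bv\in\mathbb{R}^n$ such that $v_i=z_i$, $v_j=0$, and $v(L)$ lies weakly between $0$ and $z(L)$ for every $L\in\mathcal{L}$.
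\end{lemma}

The vector we construct equals $\bz$ on one set of indices, a fixed fraction of $\bz$ on a second, and zero elsewhere.

\begin{example}[An instance from ACS]
Let $D$ be uniform on $[0,1]$, with $\rho=10$, $(c_1,c_2,c_3)=(1,2.5,5)$ and $(e_1,e_2,e_3)=(3,2,1)$. The laminar family consists of the singletons, $\{1,2\}$ and $N$. The optimal reservations for $N$ and $\{2\}$ are $(1/3,4/15,1/5)$ and $(0,11/15,0)$, with difference $\bz=(1/3,-7/15,1/5)$. For $i=1$ and $j=3$, the construction gives $\bv=(1/3,-1/3,0)$. Moving $\bv$ from the first reservation to the second produces $(0,3/5,1/5)$, which avoids supplier~1, and $(1/3,2/5,0)$, which avoids supplier~3. The two profits sum to $4.15$ both before and after the exchange. \ $\Box$
\end{example}

ACS leave it implicit that the laminar family does not vary with $D$. Their argument needs this when it takes expectations, and the result is false without it.

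\begin{example}
Let $\mathbf{T}=[0,2]^3$, let $D$ equal $1$ or $2$ with equal probability, and let $V(D,\bs)=2\min\{1,s_D+s_3\}$. The only cost is $E_3(\bt)=t_3$. Each $G(D,\cdot)$ is laminar concave with respect to its own family, and the expected supply chain profit is $\min\{1,t_1+t_3\}+\min\{1,t_2+t_3\}-t_3$. Hence $w(\{3\})=w(\{1,3\})=w(\{2,3\})=1$ and $w(N)=2$, which violates \eqref{eq:sub}. \ $\Box$
\end{example}

\section{Discussion and conclusions}\label{sec:end}

We have derived the equilibrium theorem of ACS from one profit ceiling for each player, and their submodularity theorem from one exchange of capacity. Together the two results show that, with constant marginal execution costs and non-decreasing marginal reservation costs, Corollary~\ref{cor:lump} needs only the tie-breaking rule.

The proof also shows how much of submodularity matters. It is used only to obtain
\begin{equation}\label{eq:core}
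w(S)-m(S)\le u\qquad\text{for all }S\subseteq N,
\end{equation}
so Theorem~\ref{thm:eq} holds with \eqref{eq:core} in place of Assumption~\ref{as:sub}. Nothing weaker will do. Under $\bar{\mathcal{B}}$, a policy optimal for $S$ gives the buyer at least $w(S)-m(S)$, so her equilibrium profit can be $u$ only if \eqref{eq:core} holds. Condition \eqref{eq:core}, which is the inequality of Lemma~1 in ACS, is the familiar requirement that the Vickrey payoffs lie in the core. Its role here agrees with what is known for truthful equilibria of menu auctions \citep{LL01,BV03}.

\begin{thebibliography}{99}

\bibitem[Anderson et~al.(2017)]{ACS17}
Anderson, E., Chen, B., and Shao, L. (2017).
Supplier competition with option contracts for discrete blocks of capacity.
\emph{Operations Research}, 65(4):952--967.

\bibitem[Anderson et~al.(2019)]{ACS19}
Anderson, E., Chen, B., and Shao, L. (2019).
Capacity games with supply function competition.
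arXiv:1905.11084.

\bibitem[Anderson et~al.(2022)]{ACS22}
Anderson, E., Chen, B., and Shao, L. (2022).
Capacity games with supply function competition.
\emph{Operations Research}, doi:10.1287/opre.2021.2221.

\bibitem[Ausubel and Milgrom(2002)]{AM02}
Ausubel, L.~M. and Milgrom, P.~R. (2002).
Ascending auctions with package bidding.
\emph{Frontiers of Theoretical Economics}, 1(1).

\bibitem[Babaioff et~al.(2014)]{BNP14}
Babaioff, M., Nisan, N., and Paes Leme, R. (2014).
Price competition in online combinatorial markets.
arXiv:1401.1559.

\bibitem[Bergemann and V\"alim\"aki(2003)]{BV03}
Bergemann, D. and V\"alim\"aki, J. (2003).
Dynamic common agency.
\emph{Journal of Economic Theory}, 111:23--48.

\bibitem[Bernheim and Whinston(1986)]{BW86}
Bernheim, B.~D. and Whinston, M.~D. (1986).
Menu auctions, resource allocation, and economic influence.
\emph{Quarterly Journal of Economics}, 101(1):1--32.

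\bibitem[Chen and Li(2021)]{CL21}
Chen, X. and Li, M. (2021).
$M^\natural$-convexity and its applications in operations.
\emph{Operations Research}, 69(5):1396--1408.

\bibitem[Cs\'aji and Csercsik(2026)]{CC26}
Cs\'aji, G. and Csercsik, D. (2026).
Auction-based allocation of routes in capacity-constrained networks.
arXiv:2610.20125.

\bibitem[Gale and Politof(1981)]{GP81}
Gale, D. and Politof, T. (1981).
Substitutes and complements in network flow problems.
\emph{Discrete Applied Mathematics}, 3:175--186.

\bibitem[Granot and Veinott(1985)]{GV85}
Granot, F. and Veinott, A.~F., Jr. (1985).
Substitutes, complements and ripples in network flows.
\emph{Mathematics of Operations Research}, 10(3):471--497.

\bibitem[Laussel and Le~Breton(2001)]{LL01}
Laussel, D. and Le~Breton, M. (2001).
Conflict and cooperation: The structure of equilibrium payoffs in common agency.
\emph{Journal of Economic Theory}, 100:93--128.

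\bibitem[Murota(2003)]{Mur03}
Murota, K. (2003).
\emph{Discrete Convex Analysis}. SIAM.

\bibitem[Murota(2018)]{Mur18}
Murota, K. (2018).
Multiple exchange property for $M^\natural$-concave functions and valuated matroids.
\emph{Mathematics of Operations Research}, 43(3). arXiv:1608.07021.

\end{thebibliography}

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:eq}}\label{app:eq}

\emph{Ceilings.} Take any policy $x$ and put $S=I(\bt)$. Under $\bar{\mathcal{B}}$, supplier $i$ earns $\pi_i(x)=m_i-\Delta_i(\bt)$ if $i\in S$, and zero otherwise. Thus $\pi_i(x)\le m_i$. By \eqref{eq:total} and \eqref{eq:disc}, the buyer earns
\[
\Pi_{\bar{\mathcal{B}}}(x)=\PC(x)+\sum_{i\in S}\Delta_i(\bt)-m(S)\le w(S)-m(S)\le w(N)-m(N)=u.
\]
For the last inequality, add the suppliers outside $S$ one at a time. By submodularity, each supplier $i$ raises $w$ by at least $m_i$, the amount he would add if he came last.

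\medskip\noindent
\emph{Outcome.} At a supply chain optimal policy the players' profits sum to $w(N)$. By \eqref{eq:sums}, so do their ceilings. Hence every ceiling is attained: the buyer earns $u$ and supplier $i$ earns $m_i$. In particular, every such policy is optimal for the buyer, and by Assumption~\ref{as:tie} she chooses one of them.

\medskip\noindent
\emph{Deviations.} Fix $i\in N$ and a policy $y$ optimal for $N\setminus\{i\}$. At $y$ the profits of the players other than $i$ sum to $w(N\setminus\{i\})$. By \eqref{eq:sums}, so do their ceilings, and hence the buyer earns $u$ at $y$. Now let supplier $i$ change his bid. Let the buyer respond with $x$, earning $\Pi'$, while he earns $\pi_i'$. She can still earn $u$ from $y$, which pays him nothing, so $\Pi'\ge u$. At the policy $x$, the new bid alters only a payment between these two players, so
\[
\Pi'+\pi_i'=\Pi_{\bar{\mathcal{B}}}(x)+\pi_i(x)\le u+m_i.
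\]
Therefore $\pi_i'\le m_i$, and the deviation gains him nothing. \qed

\subsection{Proof of Lemma~\ref{lem:ex}}

Put $N_0=N\cup\{0\}$ and $z_0=-z(N)$, so that $z(N_0)=0$. Form $\mathcal{L}'$ from $\mathcal{L}$ by replacing each member that contains $j$ by its complement in $N_0$. This family is again laminar. Indeed, the replaced members are nested, and any other member lies inside or is disjoint from each of them.

No member of $\mathcal{L}'$ contains $j$. Those that contain $i$ form a chain from $\{i\}$ to $N_0\setminus\{j\}$, along which $z(\cdot)$ starts at $z_i\ge0$ and ends at $-z_j\le0$. So there are consecutive members $A\subsetneq B$ of the chain with $z(A)\ge0\ge z(B)$. Choose $\lambda\in[0,1]$ with $z(A)+\lambda z(B\setminus A)=0$, and define
\[
v_k=\begin{cases}
z_k,&k\in A,\\
\lambda z_k,&k\in B\setminus A,\\
0,&k\in N_0\setminus B.
\end{cases}
\]
Then $v_i=z_i$, $v_j=0$ and $v(B)=v(N_0)=0$.

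If $L\in\mathcal{L}'$ contains $B$ or is disjoint from $B$, then $v(L)=0$. Otherwise $L\subsetneq B$. Since $A$ and $B$ are consecutive, $L$ then lies in $A$ or in $B\setminus A$, so $v(L)$ equals $z(L)$ or $\lambda z(L)$. Thus $v(L)$ lies between $0$ and $z(L)$ for all $L\in\mathcal{L}'$. Taking a complement in $N_0$ changes the signs of both $v(L)$ and $z(L)$, so the same holds for all $L\in\mathcal{L}$. Dropping the coordinate $0$ gives the required vector. \qed

\subsection{Proof of Theorem~\ref{thm:sub}}

The execution decision is made separately for each demand, so
\[
w(S)=\max\{F(\bt):\bt\in\mathbf{T},\ I(\bt)\subseteq S\},
\quad\text{where}\quad
F(\bt)=\mathbb{E}[G(D,\bt)]-\sum_{k\in N}E_k(t_k).
\]
Add all singletons to $\mathcal{L}$, which keeps it laminar. Fix distinct $i,j\in S$, and let $\bt$ and $\bt'$ attain $w(S)$ and $w(S\setminus\{i,j\})$. The difference $\bz=\bt-\bt'$ has $z_i=t_i\ge0$ and $z_j=t_j\ge0$. Take $\bv$ from Lemma~\ref{lem:ex}.

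Each coordinate of $\bt-\bv$ and of $\bt'+\bv$ lies between the corresponding coordinates of $\bt$ and $\bt'$. Both vectors therefore belong to $\mathbf{T}$ and vanish outside $S$. The first also vanishes at $i$, and the second at $j$. For each $L\in\mathcal{L}$, the numbers $t(L)-v(L)$ and $t'(L)+v(L)$ lie between $t(L)$ and $t'(L)$ and have the same sum as they do. Hence any concave $g$ satisfies
\[
g\big(t(L)-v(L)\big)+g\big(t'(L)+v(L)\big)\ge g\big(t(L)\big)+g\big(t'(L)\big).
\]
Apply this to each $-E_k$ and to each term of the laminar representation, and add. If the representation is given for each $D$, take expectations as well, noting that $\bv$ does not depend on $D$. We obtain
\[
w(S\setminus\{i\})+w(S\setminus\{j\})\ge F(\bt-\bv)+F(\bt'+\bv)\ge F(\bt)+F(\bt')=w(S)+w(S\setminus\{i,j\}),
\]
which is \eqref{eq:sub}.

It remains to check the hypotheses for the game with function bids. Each $E_k$ is convex because $e_k$ is non-decreasing. For $G$, we recover the representation found by ACS through summation by parts. Number the suppliers so that $c_1\le\cdots\le c_n$, and put $\gamma_k=\min\{c_k,\rho\}$, $\gamma_{n+1}=\rho$ and $[k]=\{1,\ldots,k\}$. Delivery beyond demand earns nothing, so we may assume $s(N)\le D$. The second-stage profit is then
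\[
\sum_{k=1}^n(\rho-c_k)s_k\le\sum_{k=1}^n(\rho-\gamma_k)s_k
=\sum_{k=1}^n(\gamma_{k+1}-\gamma_k)\,s([k])
\le\sum_{k=1}^n(\gamma_{k+1}-\gamma_k)\min\{D,t([k])\}.
\]
Equality holds throughout when demand is filled in the order $1,2,\ldots$, using only suppliers with $c_k<\rho$. The right-hand side is therefore $G(D,\bt)$. Its coefficients are nonnegative, so it is laminar concave with respect to the chain $[1]\subset\cdots\subset[n]$, which does not depend on $D$. \qed

\end{document}
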